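# Cutting the sum: a one-page proof of the Borell–Brascamp–Lieb inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Borell–Brascamp–Lieb inequality for arbitrary integrable functions, under the almost-everywhere hypothesis, in all dimensions and for all exponents at once. Beyond basic Lebesgue integration, the proof uses only the intermediate value theorem and the arithmetic–geometric mean inequality. It reverses the Hadwiger–Ohmann construction: the cuts are prescribed in the Minkowski sum and then pulled back to the summands. The same lemma gives an elementary proof of Dubuc's equality conditions in full generality.

## 1. Introduction

Fix $n\ge1$ and $\lambda\in(0,1)$. For numbers, points or sets, write
$$a\oplus b=(1-\lambda)a+\lambda b .$$
For $a,b>0$ let $M_\alpha(a,b)=(a^\alpha\oplus b^\alpha)^{1/\alpha}$, extended by continuity to $\alpha=0,\pm\infty$. Put $M_\alpha(a,b)=0$ if $ab=0$. These means are nondecreasing in $a$, $b$ and $\alpha$, and homogeneous of degree one in $(a,b)$.

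Throughout,
$$\alpha\in[-1/n,\infty],\qquad \beta=\frac{\alpha}{1+n\alpha},$$
with $\beta=-\infty$ for $\alpha=-1/n$ and $\beta=1/n$ for $\alpha=\infty$. The Lebesgue measure of a set $A$ is $|A|$.

**Theorem 1 (Borell, Brascamp–Lieb).** *Let $f,g,h\ge0$ be integrable on $\mathbb R^n$, and put $F=\int f$ and $G=\int g$. If*
$$h(y\oplus z)\ge M_\alpha(f(y),g(z))\quad\text{for almost every }(y,z)\in\mathbb R^{2n},\tag{1}$$
*then $\int h\ge M_\beta(F,G)$.*

This is the main theorem of Ishige, Liu and Salani [11, Theorem 1.1]. It is due to Borell [2] and Brascamp and Lieb [3], following Henstock and Macbeath [10] and Dinghas [6]. The case $\alpha=0$ is the Prékopa–Leindler inequality, and $\alpha=\infty$ gives the Brunn–Minkowski inequality.

### Known proofs

The simplest proofs I know follow the first three routes below; see also the survey [8]. The table lists what each needs besides Fubini's theorem and Hölder's inequality for means.

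| Route | Further ingredients |
|---|---|
| Level sets [3, 10], used again in 2026 by Satomi [16] | Brunn–Minkowski on the line for measurable sets; normalization of suprema; the layer-cake formula; induction on $n$ with a changing exponent |
| Transport [8, 14, 15] | Almost-everywhere differentiation of a monotone map; a nonsmooth change of variables; induction on $n$, or the Knothe or Brenier map |
| Brunn–Minkowski first [9], then lifting to functions [4, 12, 13] | Hadwiger–Ohmann cuts; inner and outer approximation of sets; a second argument that matches level sets |
| Diffusion [5, 11] | Stochastic calculus (for $\alpha=0$), or parabolic comparison, large-time asymptotics and regularization |

To work with the almost-everywhere hypothesis (1), these routes also need density points or regularization. For example, the graph of a transport map is a null set, on which (1) says nothing.

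### What is new

Hadwiger and Ohmann [9] choose a cut of one summand and then cut the other in the same mass ratio. Their induction needs summands made of finitely many boxes. Reducing to that case takes separate work, because (1) is not preserved when $f$ and $g$ are approximated in $L^1$.

We keep their idea of balancing masses, but **prescribe the cut in the sum**. Every grid then pulls back to balanced tilings for arbitrary integrable $f$ and $g$ (Lemma 2). Only $h$ has to be approximated, and ordinary $L^1$ approximation is enough. The resulting proof has:

- no separate one-dimensional case and no induction on dimension;
- no use of Brunn–Minkowski, even on the line;
- no differentiation, density points or smoothing;
- no separate reduction from "almost everywhere" to "everywhere".

Section 2 is the entire proof. I am not aware of an earlier occurrence of this argument.

Section 3 is a supplement on equality. The characterization is due to Dubuc [7], whose proof is an induction on dimension. Balogh and Kristály [1] reproved it for compactly supported functions, using Caffarelli's regularity theory and the equality case of Brunn–Minkowski. Machado and Ramos [12] treat $\alpha=0$, also using that equality case. The proof in [11] covers continuous, compactly supported functions with $\alpha\ge0$. Ours covers all exponents and all integrable functions, and assumes no geometric equality case. Both theorems are classical; the contribution is their proofs.

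## 2. Proof of the inequality

A *box* is a product of $n$ compact intervals, possibly degenerate. A *tiling* of a box is a finite family of boxes whose union is that box and whose overlaps are null.

The first lemma is the usual Hölder inequality for means. We include its proof for completeness.

**Lemma 1.** *For boxes $P,Q$ and numbers $a,b\ge0$,*
$$M_\alpha(a,b)\,|P\oplus Q|\ge M_\beta(a|P|,\,b|Q|).$$

*Proof.* We may assume that $u=a|P|$ and $v=b|Q|$ are positive and, by continuity, that $\alpha\notin\{-1/n,0,\infty\}$. Rescale $(a,b)$ and the coordinate axes so that $a^\alpha\oplus b^\alpha=1$ and the side lengths of $P,Q$ satisfy $p_j\oplus q_j=1$. The weighted AM–GM inequality gives
$$u^\beta\le\frac\beta\alpha\,a^\alpha+\beta\sum_jp_j\quad(\alpha>0),\qquad
a^\alpha\le\frac\alpha\beta\,u^\beta-\alpha\sum_jp_j\quad(\alpha<0).$$
Average this with the same inequality for $v,b,q_j$. We get $u^\beta\oplus v^\beta\le1$ if $\alpha>0$, and $u^\beta\oplus v^\beta\ge1$ if $\alpha<0$. In both cases $M_\beta(u,v)\le1$. ∎

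**Lemma 2 (cutting the sum).** *Let $f,g\ge0$ have integrals $F,G\in(0,\infty)$ over a cube $C$. Let finitely many hyperplanes of the form $\{x_j=c\}$ cut $C$ into a grid of closed cells $R_i$. Then there are tilings $(P_i)$ and $(Q_i)$ of $C$ such that*
$$P_i\oplus Q_i=R_i,\qquad \frac1F\int_{P_i}f=\frac1G\int_{Q_i}g=:m_i .\tag{2}$$

*Proof.* Start from $C\oplus C=C$ and cut one cell at a time. Suppose that $P,Q,R$ satisfy (2) and that $\{x_j=c\}$ cuts $R$. Let $[p,p']$ and $[q,q']$ be the $j$-th sides of $P$ and $Q$. The pairs $(\sigma,\tau)\in[p,p']\times[q,q']$ with $\sigma\oplus\tau=c$ form a segment. On it consider the continuous function
$$\frac1F\int_{P\cap\{y_j\le\sigma\}}f\;-\;\frac1G\int_{Q\cap\{z_j\le\tau\}}g .$$
At one end $\sigma=p$ or $\tau=q'$, so the function is $\le0$. At the other end $\sigma=p'$ or $\tau=q$, so it is $\ge0$. Hence it has a zero $(\sigma,\tau)$. Cut $P$ at $\sigma$ and $Q$ at $\tau$. The three lower pieces satisfy (2), and so do the three upper pieces. ∎

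**Proof of Theorem 1.** We may assume $F,G>0$. Restricting $f,g,h$ to a cube $C$ preserves (1). By monotone convergence, we may therefore assume that they vanish outside $C$.

Let $\varepsilon>0$. Take a nonnegative step function within $\varepsilon^2$ of $h$ in $L^1(C)$, and add $\varepsilon$ to it. The result takes values $w_i>0$ on the cells $R_i$ of a grid. Put $E_i=\{x\in R_i:h(x)>w_i\}$. Then
$$\sum_iw_i|R_i|\le\int h+\varepsilon^2+\varepsilon|C|,\qquad \sum_i|E_i|\le\varepsilon,$$
the second bound by Markov's inequality. Take $P_i,Q_i,m_i$ from Lemma 2, and discard the indices with $m_i=0$.

A function is at least its average on a set of positive measure. So, by Fubini, we can choose $z_i\in Q_i$ such that $g(z_i)|Q_i|\ge m_iG$ and the inequality in (1) holds at $(y,z_i)$ for almost every $y$. Put
$$A_i=\{y\in P_i:\ y\oplus z_i\in E_i\},\qquad m_i'=\frac1F\int_{P_i\setminus A_i}f\ \le\ m_i .$$
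If $m_i'>0$, choose in the same way $y_i\in P_i\setminus A_i$ such that $f(y_i)|P_i|\ge m_i'F$ and the inequality in (1) holds at $(y_i,z_i)$. Since $y_i\oplus z_i\in R_i\setminus E_i$, Lemma 1 gives
$$w_i|R_i|\ \ge\ h(y_i\oplus z_i)\,|R_i|\ \ge\ M_\alpha\big(f(y_i),g(z_i)\big)\,|P_i\oplus Q_i|\ \ge\ m_i'\,M_\beta(F,G).$$
The resulting bound is trivial if $m_i'=0$. Summing over $i$, with $A=\bigcup_iA_i$, we obtain
$$\int h+\varepsilon^2+\varepsilon|C|\ \ge\ \Big(1-\frac1F\int_Af\Big)M_\beta(F,G).$$
Finally, $A_i\oplus z_i\subset E_i$, so $|A|\le(1-\lambda)^{-n}\varepsilon$. Hence $\int_Af\to0$ as $\varepsilon\to0$, and the theorem follows. ∎

## 3. The equality cases

Write $M_\alpha(a,b;\nu)$ for the mean with weight $\nu$ in place of $\lambda$. A function $\psi:\mathbb R^n\to[0,\infty)$ is *$\alpha$-concave* if
$$\psi((1-\nu)y+\nu z)\ge M_\alpha(\psi(y),\psi(z);\nu)\tag{3}$$
for all $y,z$ and all $\nu\in(0,1)$. The following is [11, Theorem 1.2], with the constants made explicit.

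**Theorem 2 (Dubuc).** *Let $f,g,h\ge0$ be integrable, with $F=\int f>0$ and $G=\int g>0$. Put $H=M_\beta(F,G)$ and $\varphi=f/F$. Then (1) and $\int h=H$ hold together if and only if both of the following hold.*

*(a) The function $\varphi$ agrees almost everywhere with an $\alpha$-concave function.*

*(b) There are $s>0$ and $x_0\in\mathbb R^n$ such that, with $t=1\oplus s$,*
$$g(sy+x_0)=Gs^{-n}\varphi(y),\qquad h(ty+\lambda x_0)=Ht^{-n}\varphi(y)\qquad\text{for a.e. }y,\tag{4}$$
*and*
$$s=(G/F)^\beta\ \text{ if }\alpha>-1/n,\qquad F=G\ \text{ if }\alpha=-1/n.\tag{5}$$

The main point is (4). We derive it from the equality case of the Euclidean triangle inequality.

### 3.1. Homothety

Call $(f,g,h)$ *extremal* if all three are probability densities and (1) holds with $\alpha=-1/n$. For this exponent Theorem 1 reads $\int h\ge\min(F,G)$.

**Proposition 3.** *Let $(f,g,h)$ be extremal, and let $Y$ be a random vector with density $f$. There are $s>0$ and $x_0\in\mathbb R^n$ such that $Z=sY+x_0$ has density $g$ and $Y\oplus Z$ has density $h$.*

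*Proof.* In Steps 1–3 we assume $n\ge2$.

*Step 1: mean distances add.* Fix a unit vector $\theta$ and $m\in(0,1)$. Let $q_f(m)$ be the least $r$ with $\int_{\{\theta\cdot y\le r\}}f=m$, and define $q_g,q_h$ likewise. Put
$$S=\{\theta\cdot y\le q_f(m)\},\qquad T=\{\theta\cdot z\le q_g(m)\}.$$
Theorem 1, applied to $f1_S$, $g1_T$, $h1_{S\oplus T}$, shows that $S\oplus T$ has $h$-mass at least $m$. Likewise its complement has $h$-mass at least $1-m$. Both bounds are therefore equalities. In particular,
$$m^{-1}\big(f1_S,\ g1_T,\ h1_{S\oplus T}\big)\quad\text{is extremal.}\tag{6}$$
Also $q_h(m)=q_f(m)\oplus q_g(m)$, except for the countably many $m$ at which the $m$-quantile for $h$ is not unique.

If $Y'$ is an independent copy of $Y$, then
$$\mathbb E\,|\theta\cdot(Y-Y')|=2\iint_{0<m<m'<1}\big(q_f(m')-q_f(m)\big)\,dm\,dm'.$$
This standard formula for Gini's mean difference is linear in $q_f$. The average of $|\theta\cdot v|$ over the unit sphere is a positive constant times $|v|$. Thus the mean distance $D(f)=\mathbb E|Y-Y'|$ satisfies
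$$D(h)=D(f)\oplus D(g).\tag{7}$$

*Step 2: bounded supports.* Suppose that $f,g,h$ vanish outside a cube $C$, and apply Lemma 2 to any grid. Theorem 1 gives $\int_{R_i}h\ge m_i$. Both sides sum to $1$, so equality holds for every $i$. The probability measure on $C\times C$ with density
$$\sum_{i:\,m_i>0}m_i^{-1}\,(f1_{P_i})(y)\,(g1_{Q_i})(z)$$
has marginals $f$ and $g$. Its image under $(y,z)\mapsto y\oplus z$ gives each cell $R_i$ the mass $\int_{R_i}h$. Let the mesh tend to zero and take a weakly convergent subsequence. We obtain a random pair $(Y,Z)$ such that $Y$, $Z$ and $Y\oplus Z$ have densities $f$, $g$ and $h$.

For an independent copy $(Y',Z')$, the two sides of
$$|(Y-Y')\oplus(Z-Z')|\le|Y-Y'|\oplus|Z-Z'|$$
have the same finite expectation, by (7). So they are equal almost surely. By continuity, equality holds for any two points $(y,z),(y',z')$ in the support $\Gamma$ of the law of $(Y,Z)$. Hence $z-z'$ is a nonnegative multiple of $y-y'$ whenever $y\ne y'$.

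Choose $(y_1,z_1),(y_2,z_2)\in\Gamma$ with $y_1\ne y_2$. Then $z_i=sy_i+x_0$ for $i=1,2$, with some $s\ge0$ and $x_0\in\mathbb R^n$. Let $(y,z)\in\Gamma$ with $y$ off the line through $y_1,y_2$. The vector $z-sy-x_0$ is a multiple of both $y-y_1$ and $y-y_2$, so it is zero. Lines are null because $n\ge2$. Thus $Z=sY+x_0$ almost surely, and $s>0$ because $Z$ has a density.

*Step 3: general supports.* Apply (6) successively in the $2n$ directions $\pm e_j$, with $m=1-1/k$. This gives extremal triples $(f_k,g_k,h_k)$ with bounded supports that converge to $(f,g,h)$ in $L^1$. Step 2 provides maps $y\mapsto s_ky+x_k$ for them.

These maps form a bounded family, by the usual convergence-of-types argument. Choose $\delta>0$ and two balls at positive distance from each other, each of $f$-mass greater than $\delta$. Choose a ball $B$ of $g$-mass greater than $1-\delta$. For large $k$, the $k$-th map sends a point of each of the first two balls into $B$. This bounds $s_k$, and then $x_k$.

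Pass to a subsequence with $(s_k,x_k)\to(s,x_0)$. Testing against bounded continuous functions shows that $sY+x_0$ and $Y\oplus(sY+x_0)$ have densities $g$ and $h$. In particular $s>0$.

*Step 4: $n=1$.* Define $\tilde f(y,r)=r^{-2}$ if $rf(y)>1$, and $\tilde f(y,r)=0$ otherwise. Define $\tilde g,\tilde h$ likewise. These are probability densities on $\mathbb R^2$ with first marginals $f,g,h$.

For almost every $(y,z)$, the conditions $rf(y)>1$ and $r'g(z)>1$ imply $(r\oplus r')\,h(y\oplus z)>1$, by (1). Moreover $(r\oplus r')^{-2}=M_{-1/2}(r^{-2},r'^{-2})$. So $(\tilde f,\tilde g,\tilde h)$ is extremal in the plane. Apply the case $n=2$ and take first coordinates. ∎

### 3.2. Concavity

The next lemma removes null sets by Steinhaus's classical convolution argument.

**Lemma 4.** *Suppose that a probability density $\varphi$ satisfies (3) for one weight $\nu=\mu\in(0,1)$ and almost every $(y,z)$. Then $\varphi$ agrees almost everywhere with an $\alpha$-concave function.*

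*Proof.* Let $\varphi_r(x)$ be the essential infimum of $\varphi$ on the open ball $B(x,r)$, and let $\psi=\lim_{r\downarrow0}\varphi_r$. For $a,b>0$ put
$$N(x)=\big|\{v:\ \varphi(x+\mu v)\ge a,\ \ \varphi(x-(1-\mu)v)\ge b\}\big|.$$
The function $N$ is continuous, because the two superlevel sets have finite measure and translation is continuous in $L^1$. By the hypothesis and Fubini,
$$\varphi\ge M_\alpha(a,b;\mu)\quad\text{a.e. on the open set }\{N>0\}.\tag{8}$$

Let $x$ be a Lebesgue point of $\varphi$. Clearly $\psi(x)\le\varphi(x)$. If $0<a=b<\varphi(x)$, then $\{\varphi\ge a\}$ has density one at $x$. Hence $N(x)>0$, and (8) gives $\psi(x)\ge a$. So $\psi=\varphi$ almost everywhere.

Next take $a=\varphi_r(y)$ and $b=\varphi_r(z)$, when both are positive. Then $N>0$ on $B((1-\mu)y+\mu z,r)$. By (8), $\varphi_r$ satisfies (3) for $\nu=\mu$ and all $y,z$. By repeated subdivision, it does so for a dense set of weights. Since $\psi(x)\ge\varphi_r(x')$ whenever $|x-x'|<r$, approximation of the weight gives
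$$\psi((1-\nu)y+\nu z)\ge M_\alpha(\varphi_r(y),\varphi_r(z);\nu)\quad\text{for all }\nu\in(0,1).\tag{9}$$

Suppose that $\psi(y)=\infty$ for some $y$. Then (9) and $M_\alpha\ge M_{-1/n}$ give $\psi((y+z)/2)\ge2^n\psi(z)$ for all $z$. Hence $\int_{B(y,\rho/2)}\varphi\ge\int_{B(y,\rho)}\varphi$ for every $\rho>0$, which is impossible for a probability density. So $\psi$ is finite, and letting $r\downarrow0$ in (9) shows that it is $\alpha$-concave. ∎

### 3.3. Proof of Theorem 2

We begin with two computations. First suppose that (4) holds, and put
$$\mu=\frac{\lambda s}{t},\qquad c_0=\frac{Ft^n}{H},\qquad c_1=\frac{Gt^n}{Hs^n}.$$
The substitution $z=sy'+x_0$ shows that (1) is equivalent to
$$\varphi((1-\mu)y+\mu y')\ge M_\alpha\big(c_0\varphi(y),\,c_1\varphi(y')\big)\quad\text{for a.e. }(y,y').\tag{10}$$
Second, if (5) also holds, then
$$M_\alpha(c_0a,c_1b)=M_\alpha(a,b;\mu)\quad\text{for all }a,b\ge0.\tag{11}$$
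Indeed, for $\alpha\ne0$ we have $G=Fs^{1/\beta}$ and $H=Ft^{1/\beta}$, with the convention $1/(\pm\infty)=0$. Since $1/\beta=n+1/\alpha$, this gives $c_0=t^{-1/\alpha}$ and $c_1=(s/t)^{1/\alpha}$. For $\alpha=0$ we have $s=t=1$ and $c_0^{1-\lambda}c_1^\lambda=1$. In both cases (11) follows.

*Sufficiency.* By (11), conditions (a) and (b) give (10), and hence (1). Formula (4) gives $\int h=H$.

*Necessity.* Assume (1) and $\int h=H$. When $f(y)g(z)>0$, apply Lemma 1 with $a=f(y)$, $b=g(z)$ and cubes of volumes $F/f(y)$ and $G/g(z)$. It gives
$$M_\alpha(f(y),g(z))\ge H\,M_{-1/n}\big(f(y)/F,\ g(z)/G\big).$$
So $(f/F,g/G,h/H)$ is extremal. Proposition 3 yields (4), and therefore (10).

In (10) write $y=x+\mu v$ and $y'=x-(1-\mu)v$. By Fubini and continuity of translation in $L^1$, we can let $v\to0$ along a sequence for which (10) holds for almost every $x$ and both translates of $\varphi$ converge almost everywhere. Passing to the limit at a point where $\varphi(x)>0$, we get $M_\alpha(c_0,c_1)\le1$. Equivalently,
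$$J(s):=(1\oplus s)^nM_\alpha(F,Gs^{-n})\le H.$$
Lemma 1, applied to cubes, shows that $J\ge H$ on all of $(0,\infty)$. Hence $s$ minimizes $J$.

For finite $\alpha$, put $u=(Gs^{-n}/F)^\alpha$. Then
$$0=\frac{sJ'(s)}{J(s)}=n\lambda\Big(\frac{s}{1\oplus s}-\frac{u}{1\oplus u}\Big).$$
Thus $u=s$, that is, $s^{1+n\alpha}=(G/F)^\alpha$. This is (5).

For $\alpha=\infty$, we have $J(s)=\max\{F(1\oplus s)^n,\ G(s^{-1}\oplus1)^n\}$. The first term is strictly increasing and the second is strictly decreasing. The only minimum is at their crossing point $s=(G/F)^{1/n}$, which is again (5).

This proves (b). Now (10), (11) and Lemma 4 give (a). ∎
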